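\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Identities of Jordan superalgebras of Krichever-Novikov type]
{Identities of Jordan superalgebras of Krichever-Novikov type:
a finite basis for the Pchelintsev monster}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
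We study the polynomial identities of the two Jordan superalgebras attached to a punctured Riemann surface. The Grassmann envelope of the unital one generates a variety of Jordan algebras all of whose subvarieties are finitely based. In particular, Pchelintsev's prime degenerate Jordan algebra has a finite basis of identities. The graded identities of the half-unital one follow from the axioms of Lie antialgebras, and every variety of Lie antialgebras is finitely based.
\end{abstract}

\maketitle

\section{Introduction}

In 1986, Pchelintsev \cite{Pch} found a prime degenerate Jordan algebra. This algebra, now called the \textit{Jordan monster}, lies outside Zelmanov's classification \cite{Zel} of prime nondegenerate algebras. Its existence was later explained by means of superalgebras \cite{MeZ}. Pchelintsev and Shestakov \cite{PS} proved that it has the same identities as the Grassmann envelope of a Jordan superalgebra of vector type, and that it generates a minimal variety containing prime degenerate algebras.

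Superalgebras of vector type also occur in geometry. Leidwanger and Morier-Genoud \cite{LMG} built a Jordan superalgebra $\Jc_{KN}$, and a unital variant $\Jc^1_{KN}$, from the functions and half densities on a punctured Riemann surface. The first one satisfies the four cubic identities which define Ovsienko's \textit{Lie antialgebras} \cite{Ovs}.

This paper solves the finite basis problem, or Specht problem, for these algebras. For associative algebras of characteristic zero the problem was solved by Kemer \cite{Kem}. For Jordan algebras it is open in general. There are positive results for finitely generated algebras \cite{VZ} and for the algebra of a bilinear form \cite{Vas}; see \cite{Dre} for a survey of the finite basis problem. The closest result that we know for algebras built from a derivation is the Specht property of Novikov algebras, due to Dotsenko, Ismailov and Umirbaev \cite{DIU}. To our knowledge, the identities of the monster were not known to be finitely based.

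We start with graded identities. Theorem~\ref{graded} says that Ovsienko's axioms are a complete list of identities of $\Jc_{KN}$, in every genus, and that all varieties of Lie antialgebras are finitely based. The main result is Theorem~\ref{main}: every Jordan algebra satisfying the identities of the Grassmann envelope of $\Jc_{KN}^1$ has a finite basis of identities. This applies to the monster. The variety in question is not generated by any finite dimensional superalgebra (Remark~\ref{hook}).

Both proofs collect as many variables as possible into one odd variable, normalize this variable to a constant half density, and apply the method of Higman and Cohen \cite{Hig}, \cite{Coh} to the resulting differential polynomials. The main result also needs a finiteness property of the multiplication algebra of the free Jordan algebra, Proposition~\ref{proper}.

\section{Preliminary}\label{prelim}

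We work over $\C$. The algebraic statements and their proofs are valid over any field of characteristic zero. Our reference for Jordan algebras is \cite{ZSSS}.

\subsection{The superalgebras}
\mbox{}\\[4pt]
\textbf{Doubling process.}
Let $A$ be a unital commutative associative algebra with a derivation $D$, and let $\sigma=1$ or $\half$. The Jordan superalgebra $\Jc_\sigma(A,D)=A\oplus A\eta$ has odd part $A\eta$ and product
$$
a\cdot c=ac,\qquad a\cdot c\eta=\sigma\,ac\,\eta,\qquad a\eta\cdot c\eta=aD(c)-D(a)c ,
$$
see \cite{McC1}, \cite{McC2}. For $\sigma=1$ it is said to be of \textit{vector type}.

\medskip
\noindent
\textbf{Krichever-Novikov type.}
Let $\Sigma$ be a compact Riemann surface with a spin structure and a finite non-empty set of punctures. Let $\mathbf A$ and $\mathcal F_{-1/2}$ be the spaces of meromorphic functions and densities of weight $-\half$ without poles away from the punctures. On $\mathbf A\oplus\mathcal F_{-1/2}$, multiply functions as usual, let them act on densities by $\sigma$ times the usual product, and put $\vp\cdot\gamma=\half(\vp\gamma'-\vp'\gamma)$ for densities. This gives $\Jc_{KN}$ for $\sigma=\half$ and $\Jc_{KN}^1$ for $\sigma=1$.

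\medskip
\noindent
\textbf{Lie antialgebras.}
These are the supercommutative superalgebras in which, for even $a,c,d$ and odd $y,z,u$,
\begin{enumerate}
\item[(LA0)] $a\cdot(c\cdot d)=(a\cdot c)\cdot d$,
\item[(LA1)] $a\cdot(c\cdot y)=\half(a\cdot c)\cdot y$,
\item[(LA2)] $a\cdot(y\cdot z)=(a\cdot y)\cdot z+y\cdot(a\cdot z)$,
\item[(LA3)] $y\cdot(z\cdot u)+z\cdot(u\cdot y)+u\cdot(y\cdot z)=0$.
\end{enumerate}
Examples are $\Jc_{1/2}(A,D)$ and $\Jc_{KN}$, \cite{LMG}.

\subsection{Varieties}
A variety has the \textit{Specht property} if it and all its subvarieties are defined by finitely many identities. Equivalently, it is finitely based and the T-ideals of its free algebra satisfy the ascending chain condition. The unit is not part of the signature. In a \textit{graded} identity every variable has a prescribed parity. Every T-ideal is determined by its multilinear elements.

The \textit{Grassmann envelope} of a Jordan superalgebra $\Jc$ is the Jordan algebra $G(\Jc)=(G\otimes\Jc)_0$, where $G$ is the Grassmann algebra of countable rank. Its identities depend only on the graded identities of $\Jc$.

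\begin{lem}\label{same}
Fix $\sigma$. The superalgebras $\Jc_\sigma(A,D)$, with $A$ a domain and $D\neq0$, and the corresponding superalgebras of Krichever-Novikov type all have the same graded identities. These are the polynomials whose value on generic elements is the zero differential polynomial.
\end{lem}

\begin{proof}
If $D(t)\neq0$, then $t$ is transcendental over the constants of the fraction field of $A$. So no non-zero linear differential operator over this field vanishes on $A$. By induction on the number of variables, no non-zero multilinear differential polynomial vanishes on $A$. In the geometric case choose $0\neq\eta\in\mathcal F_{-1/2}$ and let $D$ be the vector field $\half\eta^2$. The superalgebra then lies between $\Jc_\sigma(\mathbf A,D)$ and $\Jc_\sigma(\C(\Sigma),D)$.
\end{proof}

\subsection{Words}\label{words}
Fix a finite ordered set of symbols. A \textit{letter} is an expression $a^{(k)}$, where $a$ is a symbol and $k\geq0$ is the \textit{order}. It is \textit{derived} if $k\geq1$ and \textit{underived} otherwise. We compare letters by symbol and then by order, and words of equal length lexicographically. This is a well-ordering. An inequality between two words persists if the same letter is inserted in both at the same place, or if the order at the same place is raised by one in both.

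Write $u\preceq v$ if the word $v$ is obtained from $u$ by raising the orders of some derived letters and inserting letters. Higman's theorem \cite{Hig} gives the following.

\begin{lem}\label{higman}
Every infinite sequence of words has an infinite subsequence which is non-decreasing for $\preceq$.
\end{lem}

\section{Graded identities}\label{secgraded}

In this section no sign rule is used: a Lie antialgebra is a pair of vector spaces with three bilinear maps.

\subsection{Derivations attached to odd elements}
Let $\Ac$ be a Lie antialgebra and put $A=\C\oplus\Ac_0$. By (LA0) and (LA1), the formula $ay=2\,a\cdot y$, for $a\in\Ac_0$, makes $\Ac_1$ a module over the commutative ring $A$. For $y,z\in\Ac_1$ and $a\in A$, put
$$
\om(y,z)=y\cdot z,\qquad D_{y,z}(a)=\om(y,az)-a\,\om(y,z).
$$
Operators of this kind are familiar from \cite{McC2}, \cite{Ovs}.

\begin{lem}\label{rules}
Let $a,c\in A$ and $y,z,u,v\in\Ac_1$.

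(i) The map $D_{y,z}$ is a derivation of $A$. It is symmetric and $A$-bilinear in $y,z$, and
$$\om(ay,cz)=ac\,\om(y,z)+aD_{y,z}(c)-cD_{y,z}(a).$$

(ii) The following expressions are symmetric in $y,z,u$:
$$
D_{y,z}(a)\,u,\qquad D_{y,z}(a)D_{u,v}(c),\qquad D_{u,v}D_{y,z}(a)+\om(v,u)D_{y,z}(a).
$$

(iii) The cyclic sums over $y,z,u$ of the following expressions vanish:
$$
\om(y,z)\,u,\qquad \om(y,z)D_{u,v}(c),\qquad D_{u,v}\,\om(y,z),\qquad \om(y,z)\,\om(v,u).
$$
\end{lem}

\begin{proof}
(i) Axiom (LA2) reads $2a\,\om(y,z)=\om(ay,z)+\om(y,az)$. Hence $D_{y,z}(a)=a\,\om(y,z)-\om(ay,z)=D_{z,y}(a)$. Write $D=D_{y,z}$. The definition and the symmetry give
$$D_{y,cz}(a)=D_{cy,z}(a)=D(ac)-aD(c).$$
Taking out first $c$ and then $a$, or first $a$ and then $c$, we get
$$
\om(ay,cz)-ac\,\om(y,z)=D(ac)-2cD(a)=2aD(c)-D(ac).
$$
So $D$ is a derivation, and the other assertions follow.

(ii) Replacing $z$ by $az$ in (LA3) gives $D_{y,z}(a)u=D_{z,u}(a)y$. Now apply the maps $D_{\,\cdot\,,v}(c)$ and $\om(v,\cdot\,)$ to this equality.

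(iii) The first sum is (LA3). Applying the same two maps shows that the second sum vanishes, and that the last two add up to zero. The fourth sum is alternating in $y,z,u,v$, while the third is killed by alternation. So both vanish.
\end{proof}

\subsection{A basis of identities}

\begin{thm}\label{graded}
(i) Every graded identity of $\Jc_{KN}$ follows from supercommutativity and (LA0)--(LA3).

(ii) The variety of Lie antialgebras has the Specht property.
\end{thm}

\begin{proof}
(i) Let $\Ac$ be the free Lie antialgebra on even generators $a_1,\ldots,a_p$ and a finite dimensional space $Y$ of odd generators. Map it to $\Jc_{1/2}(S,\partial)$, where $S$ is the ring of differential polynomials in the $a_i$ and in $Y$, by $a_i\mapsto a_i$ and $y\mapsto y\eta$. By Lemma~\ref{same}, it suffices to prove that this map is injective on the elements linear in each $a_i$.

\textit{A spanning set.} Apply $k$ derivations $D_{u,v}$, with $u,v\in Y$, to $a_i$ or to $\om(y,z)$, with $y,z\in Y$. Call the result a \textit{factor} of order $k$, of the first or second kind respectively. By Lemma~\ref{rules}(i), $\Ac$ is spanned by products of factors, followed by $e$ elements of $Y$, where $e=0$ or $1$. Let $\Ac^n$ be the span of the products with at least $n$ factors of the second kind. The derivations $D_{u,v}$ preserve this filtration on the even part.

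The \textit{shape} of a product consists of the orders $k_1,\ldots,k_p$ of its factors of the first kind, the orders $l_1\leq\cdots\leq l_n$ of those of the second kind, and $e$. There are
$$r=2\textstyle\sum k_i+2\sum l_j+e$$
elements of $Y$ in the product which are not arguments of an $\om$. Call them \textit{free}. By Lemma~\ref{rules}(ii), the product is symmetric in the free elements modulo $\Ac^{n+1}$. Moreover, the cyclic sum over one free element $u$ and the two arguments of one $\om$ lies in $\Ac^{n+1}$. Indeed, if this $\om$ belongs to a factor of positive order, move $u$ to the innermost derivation of that factor and use the third sum of Lemma~\ref{rules}(iii). Otherwise use the first or the second sum.

Let $R=\Sym(Y)$, and let $C$ be the cokernel of the Koszul differential $R\otimes\Lambda^3Y\to R\otimes\Lambda^2Y$, with generators in degree $0$. For a given shape, take the component of degree $r$ of $C^{\otimes_R n}$ and let $Q$ be its space of coinvariants under the permutations fixing $(l_1,\ldots,l_n)$. If $r=0$, this space is $\Sym^n(\Lambda^2Y)$, and we divide it further by the Pl\"ucker relations, which hold by the fourth sum of Lemma~\ref{rules}(iii). We have shown that $Q$ maps onto the span of the products of this shape in $\Ac^n/\Ac^{n+1}$.

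\textit{Independence.} In the image of an element of $\Ac^n$, every monomial contains at least $n$ derived elements of $Y$. For a product as above, the part with exactly $n$ of them is
$$
(\text{product of the free elements})\;\prod_i a_i^{(k_i)}\;\prod_j\big(y_jz_j^{(l_j+1)}-z_jy_j^{(l_j+1)}\big)\;\eta^e .
$$
Different shapes give different monomials. So it remains to see that this formula is injective on each $Q$. For $r=0$ this is the second fundamental theorem of invariant theory for $SL_2$. For $r\geq1$, taking coinvariants is exact, so it is enough that
$$C^{\otimes_Rn}\longrightarrow R\otimes Y^{\otimes n},$$
the tensor power of the Koszul differential $C\to R\otimes Y$, be injective in positive degrees.

Away from the origin of $\operatorname{Spec}R$, the module $C$ is locally a direct summand of $R\otimes Y$. So the kernel is supported at the origin, and it vanishes in degrees greater than the Castelnuovo-Mumford regularity of $C^{\otimes_Rn}$. Finitely generated graded $R$-modules with $\dim\operatorname{Tor}_1^R(M,N)\leq1$ satisfy $\reg(M\otimes_RN)\leq\reg M+\reg N$, see \cite{Cav}. The Koszul complex is a linear resolution of $C$, and $\operatorname{Tor}_1^R(C,N)$ is supported at the origin. Hence $\reg C^{\otimes_Rn}\leq0$, and (i) follows.

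(ii) Suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are T-ideals of the free Lie antialgebra. Consider polynomials which are homogeneous in one odd variable $x$ and linear in each of their other variables $v_1,\ldots,v_n$. Evaluate them at $x=\eta$ and $v_j=b_j$ or $\vp_j\eta$, according to the parity of $v_j$, where $b_j,\vp_j$ are differential indeterminates. This evaluation is injective. Indeed, by (i) it is injective for generic $x=\chi\eta$, and once $\chi$ is inverted, $q\eta\mapsto q\chi\eta$ defines an isomorphism from the double for $\chi^2\partial$ onto the double for $\partial$.

The value of a polynomial is a combination of words of length $n$ in the letters $b^{(k)},\vp^{(k)}$, followed by $\eta$ if the polynomial is odd. The parity and any one of these words determine the degree in $x$. Call the polynomial \textit{reduced} if $\vp^{(0)}$ does not occur. This means that it vanishes when any odd $v_j$ is replaced by $x$.

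Some multilinear component of $I_{s+1}$ contains an irreducible module for the permutations of the odd variables which meets $I_s$ trivially. Let $m$ be the length of the first row of its Young diagram. The module contains a non-zero element symmetric in $m$ odd variables, and none symmetric in $m+1$. Setting these $m$ variables equal to $x$ gives a reduced element of $I_{s+1}\setminus I_s$. Among such elements of the same multidegree, choose $f_s$ with the smallest leading word.

By Lemma~\ref{higman}, there are $s<t$ such that $f_s$ and $f_t$ have the same parity and their leading words are related by $\preceq$. Multiplication by a new even variable $v$ inserts the letter $b^{(0)}$. Multiplication by $x\cdot v$, with $v$ a new odd variable, inserts $\vp^{(1)}$. The substitution $v_j\mapsto2\,x\cdot(x\cdot v_j)$ raises the order at place $j$. After an increasing renumbering of the variables, these operations turn $f_s$ into a reduced element $g\in I_{s+1}\subset I_t$ with the same parity and leading word as $f_t$. Subtracting a multiple of $g$ from $f_t$ contradicts the choice of $f_t$.
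\end{proof}

\begin{rem}
Doubling the product between even and odd elements turns $\Jc_{KN}$ into $\Jc_{KN}^1$. So Theorem~\ref{graded} also gives a basis, and the Specht property, for the graded identities of $\Jc^1_{KN}$.
\end{rem}

\section{Identities of the Grassmann envelope}\label{secmain}

Let $\Vc$ be the variety of Jordan algebras generated by $G(\Jc^1_{KN})$. By Lemma~\ref{same} it contains the Grassmann envelopes of all the superalgebras $\Jc_1(A,D)$ and of their subalgebras, such as Zhelyabin's simple superalgebras \cite{Zhe}. By \cite{PS} it is generated by the Jordan monster.

\begin{thm}\label{main}
The variety $\Vc$ has the Specht property. More precisely:

(i) the T-ideals of its free algebra satisfy the ascending chain condition;

(ii) it is defined by finitely many identities.
\end{thm}

This is not a formal consequence of Theorem~\ref{graded}, since the variables of an ordinary identity have no prescribed parity. We prove (i) in Section~\ref{acc} and (ii) in Section~\ref{fb}.

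\subsection{One odd variable}
From now on the sign rule is in force. We use the standard replacement of alternating variables by an odd one, as in \cite{ZS}, \cite{PS}.

A \textit{Schur functor} $M$ is a sequence of $S_N$-modules $M_N$. Its value on a superspace $V$ is $M(V)=\bigoplus_N M_N\otimes_{S_N}V^{\otimes N}$. The multilinear components of the free unital Jordan algebra form a Schur functor $F$, and $F(V)$ is the free unital Jordan superalgebra on $V$. A T-ideal gives an ideal of $F(V)$, stable under even substitutions without constant term. Let $I$ be the T-ideal of $\Vc$ and put $P=F/I$.

Let $V$ have a basis consisting of one odd vector $x$ and even vectors $y_1,y_2,\ldots$. An element of $M(V)$ has \textit{type} $(m,n)$ if it has degree $m$ in $x$, is linear in each of $y_1,\ldots,y_n$, and involves no other variable. Such elements correspond to the elements of $M_{m+n}$ which are alternating in the first $m$ variables. We allow increasing renumberings of the $y_j$ without comment. Let $\rho_j\in\mathfrak{gl}(V)$ be the odd operator which sends $y_j$ to $x$ and kills the other basis vectors.

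\begin{lem}\label{extremal}
Let $M\subset M'$ be Schur functors with $M_N\neq M'_N$. Then $M'(V)\setminus M(V)$ contains an element of some type $(m,N-m)$ killed by all the $\rho_j$.
\end{lem}

\begin{proof}
Take an irreducible submodule of $M'_N$ meeting $M_N$ trivially, and let $m$ be the number of rows of its diagram. It contains a non-zero element alternating in $m$ variables, and none alternating in $m+1$.
\end{proof}

\subsection{Evaluation}
For a supercommutative associative superalgebra $S$ with an even derivation $\partial q=q'$, let $\Jc(S)=S\oplus S\eta$, with $\eta$ odd and
$$
p\cdot q=pq,\quad p\cdot q\eta=pq\,\eta,\quad p\eta\cdot q=(-1)^{\bar q}pq\,\eta,\quad
p\eta\cdot q\eta=(-1)^{\bar q}(pq'-p'q).
$$
The even part of $\Jc(G\otimes A)$ is $G(\Jc_1(A,D))$. By Lemma~\ref{same}, $G(\Jc(S))$ belongs to $\Vc$ for every $S$. Put $(p+q\eta)'=p'+q'\eta$. Then
\begin{equation}\label{square}
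\eta\cdot(\eta\cdot a)=a'\qquad\text{for all } a\in\Jc(S).
\end{equation}

Now let $S$ be freely generated, as a differential superalgebra, by even elements $b_j$ and odd elements $\vp_j$. Define a homomorphism
$$
\ev:P(V)\longrightarrow\Jc(S),\qquad x\mapsto\eta,\quad y_j\mapsto b_j+\vp_j\eta .
$$
If $f$ has type $(m,n)$, then $\ev f$ is a combination of \textit{monomials} $w\eta^e$, where $e\in\{0,1\}$ and $w$ is a word of length $n$ whose $j$-th letter is $b_j^{(k)}$ or $\vp_j^{(k)}$. Each monomial determines $m$: this is its weight when $b,\vp,\eta,\partial$ have weights $0,-1,1,2$.

\begin{lem}\label{inj}
The map $\ev$ is injective on elements of type $(m,n)$.
\end{lem}

\begin{proof}
Suppose that $\ev f=0$. It suffices to show that $f$ vanishes for all odd $x$ and even $y_j$ in every $\Jc(S)$. Indeed, the substitution $x=\sum e_iu_i$, with new Grassmann generators $e_i$ and even $u_i$, then shows that the corresponding alternating polynomial lies in $I$.

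We may take $x=\alpha+\chi\eta$, where $\alpha$ is an odd and $\chi$ an even differential indeterminate, and we may invert $\chi$. In the product $(px)\cdot(qx)$ the term with $\alpha^2$ is zero and the two terms with $\alpha\chi$ cancel. Thus
$$(px)\cdot(qx)=(-1)^{\bar q}\chi^2(pq'-p'q).$$
So $p+q\eta\mapsto p+qx$ is an isomorphism from the double for $\chi^2\partial$ onto the double for $\partial$, and it sends $\eta$ to $x$. In the first double, $f(\eta,y_1,\ldots,y_n)$ is a specialization of $\ev f$, hence zero.
\end{proof}

Under $\ev$, the operator $\rho_j$ becomes $\partial/\partial\vp_j^{(0)}$, and the substitution $y_j\mapsto1$ becomes $\partial/\partial b_j^{(0)}$. By \eqref{square}, the substitution
$$r_j:\ y_j\mapsto x(xy_j)$$
raises the order of the $j$-th letter by one. The next lemma allows us to insert derived letters two at a time.

\begin{lem}\label{pairs}
For any two derived letters $\ell_1,\ell_2$, there is an element of $P(V)$ of some type $(m,2)$ whose value is the word $\ell_1\ell_2$.
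\end{lem}

\begin{proof}
Put $\pi(p+q\eta)=q$. For even $a=b_1+\vp_1\eta$ and $c=b_2+\vp_2\eta$, one has $\eta\cdot a=-\vp_1'+b_1\eta$ and
\begin{eqnarray*}
(\eta\cdot a)\cdot c&=&-\vp_1'b_2-b_1\vp_2'+b_1'\vp_2+(b_1b_2-\vp_1'\vp_2)\eta,\\
\eta\cdot(a\cdot c)&=&-(b_1\vp_2+\vp_1b_2)'+(b_1b_2-\vp_1\vp_2'+\vp_1'\vp_2)\eta .
\end{eqnarray*}
The difference is $2\pi(c)a'+\pi(a)c'$. Exchanging $a$ and $c$, we can solve for $\pi(c)a'$. It is therefore a Jordan polynomial in $\eta,a,c$, linear in $a$ and in $c$. The same is true for $a,c$ of any parity, since an odd argument can be multiplied by a new odd constant. Next, for even $a,c$,
$$
\eta\cdot\big(\pi(c)a'\big)+\pi(c)(\eta\cdot a)'=\pi(c)'\,\pi(a)' .
$$
So $\pi(c)'\pi(a)'$ is also such a polynomial, again for all parities. Since $\pi(\ev y_j)=\vp_j$ and $\pi(\ev(xy_j))=b_j$, we obtain all words with two letters of order one. The substitutions $r_1,r_2$ give the others.
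\end{proof}

\subsection{The chain condition}\label{acc}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Since $G(\Jc^1_{KN})$ is unital, a variable of an element of $P$ may be replaced by $1$. Let $P_{\leq d}$ be the subfunctor of multilinear elements which vanish whenever $d+1$ variables are replaced by $1$, with $P_{\leq-1}=0$. An element of type $(m,n)$ vanishes when two of its alternating variables are replaced by $1$. Together with Lemma~\ref{inj}, this gives, for $f$ of type $(m,n)$:
\begin{enumerate}
\item[(a)] if $f\in P_{\leq d}(V)$, every monomial of $\ev f$ has at most $d$ letters $b^{(0)}$;
\item[(b)] if every monomial of $\ev f$ has at most $d-2$ letters $b^{(0)}$, then $f\in P_{\leq d-1}(V)$.
\end{enumerate}
Call $f$ \textit{$d$-admissible} if every monomial of $\ev f$ has at most $d$ underived letters. Compare monomials $w\eta^e$ first by the number of letters $b^{(0)}$, then by $e$, then lexicographically.

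Suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are T-ideals of $P$. For each $s$, let $d_s$ be the least $d$ such that $I_s\cap P_{\leq d}\neq I_{s+1}\cap P_{\leq d}$. Lemma~\ref{extremal} gives an element of $I_{s+1}(V)\setminus I_s(V)$ which lies in $P_{\leq d_s}(V)$ and contains no letter $\vp^{(0)}$. By (a) it is $d_s$-admissible. Among the $d_s$-admissible elements of $I_{s+1}(V)\setminus I_s(V)$ of the same type, choose $f_s$ with the smallest leading monomial $w_s\eta^{e_s}$.

By (b) and the minimality of $d_s$, the word $w_s$ has $d_s-\delta_s$ letters $b^{(0)}$, with $\delta_s\in\{0,1\}$. So it has at most one letter $\vp^{(0)}$. Pass to a subsequence on which the following data are constant: $\delta_s$, $e_s$, the number of letters $\vp^{(0)}$ in $w_s$, and the parity of the number of derived letters in $w_s$. By Lemma~\ref{higman}, there are $s<t$ with $w_s\preceq w_t$. The letters to be inserted are then some letters $b^{(0)}$, exactly $d_t-d_s$ of them, and an even number of derived letters.

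Apply the following operations to $f_s$.
\begin{enumerate}
\item Multiplication by an element from Lemma~\ref{pairs} in two new variables. Up to sign, it inserts the same two derived letters in all monomials.
\item The substitution $r_j$, at a place where the leading word has a derived letter. A monomial with $b^{(0)}$ at that place loses one letter $b^{(0)}$, and the other monomials keep their relative order. So the leading monomial stays leading.
\item Multiplication by a new variable $y_j$. One has
\begin{eqnarray*}
(b_j+\vp_j\eta)\cdot w&=&b_jw\pm\vp_jw\,\eta,\\
(b_j+\vp_j\eta)\cdot w\eta&=&b_jw\,\eta\pm(\vp_jw'-\vp_j'w).
\end{eqnarray*}
Only the first term in each line gains a letter $b^{(0)}$. So the new leading monomial is the old one with $b^{(0)}$ inserted.
\end{enumerate}
The first two operations preserve $d$-admissibility, and the third turns it into $(d+1)$-admissibility. We obtain a $d_t$-admissible element $g\in I_{s+1}(V)\subset I_t(V)$ with the same leading monomial as $f_t$, and so of the same type. Subtracting a multiple of $g$ from $f_t$ contradicts the choice of $f_t$.
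\end{proof}

\subsection{Proper operators}
Adjoin an even variable $z$, and let $U$ be the part of the free Jordan algebra which is linear in $z$. It is a Schur functor in the other variables. We write its elements as $uz$ and regard $u$ as an operator. Then $U$ is an associative algebra, generated by the multiplications $L_a$, $a\in F$. In this subsection all variables are ordinary ones.

Following Specht \cite{Spe}, call a multilinear operator \textit{proper} if it vanishes when any one of its variables (other than $z$) is replaced by $1$. Proper operators form a subfunctor $U^\pr$. Put
$$m(a,c)=L_{ac}-\tfrac12(L_aL_c+L_cL_a).$$
Let $W_0$ be spanned by the operators $m(v,v')$ and $[L_v,L_{v'}]$, where $v,v'$ are variables. Let $W$ be spanned by the results of applying to $W_0$ at most three operators $[L_v,\cdot\,]$, with $v$ a variable. Thus $W\subset U^\pr$, and $W$ lies in degrees $2$ to $5$.

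Replacing the free Jordan algebra by the polynomial ring gives a homomorphism from $U$ onto the polynomial ring, with $L_v\mapsto v$. Let $\pf$ be its kernel.

\begin{prop}\label{proper}
(i) One has $\pf=UW$.

(ii) Every proper operator of positive degree lies in $U^\pr W$.

(iii) Let $J=U\cap I$. Every multilinear element of $J$ lies in $J\cap U^\pr+\sum_vL_vJ$.
\end{prop}

\begin{proof}
(i) We use three standard consequences of the Jordan identity \cite{ZSSS}:
\begin{gather}
L_{(ac)d}=L_{ac}L_d+L_{ad}L_c+L_{cd}L_a-L_aL_dL_c-L_cL_dL_a,\label{J1}\\
[L_a,L_{cd}]+[L_c,L_{da}]+[L_d,L_{ac}]=0,\label{J2}\\
L_{(ac)d-a(cd)}=[L_c,[L_a,L_d]].\label{J3}
\end{gather}
By \eqref{J1}, $U$ is generated by the $L_v$ and $L_{vv'}$. Hence $\pf=UW_0U$.

The space $\pf/\pf^2$ is a bimodule over the commutative ring $U/\pf$. So the maps $\Delta_a=[L_a,\cdot\,]$ induce commuting bimodule endomorphisms of it. Identity \eqref{J2} is equivalent to
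$$\Delta_am(c,d)+\Delta_cm(d,a)+\Delta_dm(a,c)=0 .$$
Put three, two and then one of the arguments equal to $v$. In $\pf/\pf^2$ this gives successively
$$
\Delta_vm(v,v)=0,\qquad\Delta_v^2m(v,d)=0,\qquad\Delta_v^3m(c,d)=0,
$$
for all $c,d\in F$. Thus $\Delta_v^3$ kills the image of the ideal $\mathfrak q$ generated by all the $m(c,d)$.

Modulo $\mathfrak q$, the map $a\mapsto L_a$ takes products to symmetrized products. So the left hand side of \eqref{J3} is congruent to $\frac14[L_c,[L_a,L_d]]$. It follows that $[L_c,[L_a,L_d]]\in\mathfrak q$. Therefore $\Delta_v^4W_0\subset\pf^2$. Here $v$ may be any linear combination of variables. By polarization, any product of four operators $\Delta_v$ sends $W_0$ into $\pf^2$.

Consequently $WL_v\subset UW+\pf^2$. Since $U$ is spanned modulo $\pf$ by products of the $L_v$, we get $\pf=UW+\pf^2$. Induction on the degree gives $\pf=UW$.

(ii), (iii) Let $\varepsilon_i$ be the derivation which sends the variable $v_i$ to $1$ and the other variables to $0$. For multilinear operators in some of $v_1,\ldots,v_N$, put
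$$T_i(u)=u-L_{v_i}\varepsilon_i(u),\qquad T=T_1\cdots T_N .$$
One has $\varepsilon_iT_i=0$, and $\varepsilon_k$ commutes with $T_i$ for $k\neq i$. So $T(u)$ is proper. If $w$ is proper, then $T(w)=w$ and $T(uw)=T(u)w$.

A proper operator $u$ of positive degree belongs to $\pf$, as one sees by setting all variables equal to $1$. By (i), $u=\sum u_iw_i$ with $w_i\in W$. Then $u=\sum T(u_i)w_i$, which proves (ii). Finally, the $\varepsilon_i$ preserve $J$. So for $u\in J$ one has $T(u)\in J$ and $u-T(u)\in\sum L_vJ$, which proves (iii).
\end{proof}

\subsection{The finite basis}\label{fb}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Every multilinear identity of $\Vc$ has the form $uz$ with $u\in J$. Let $J^0\subset J$ be the subfunctor of those $u$ for which $uz$ follows from the identities of $\Vc$ of smaller degree. It contains $L_vJ$ and $JW$. We must show that $J=J^0$ in large degrees. Suppose that they differ in infinitely many degrees.

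\textit{Relations.} Put $B=U/J$, and let $B^\pr$ be the image of $U^\pr$ in $B$. Let $K$ be the kernel of the multiplication $B\otimes W\to B$. Lifting an element of $K$ to $U\otimes W$ and multiplying gives a well defined map $K\to J/J^0$. Let $K^0$ be its kernel. By Proposition~\ref{proper}(ii) and (iii), already $K\cap(B^\pr\otimes W)$ maps onto $J/J^0$. So Lemma~\ref{extremal} gives, in infinitely many degrees, an element
$$\xi\in K(V)\setminus K^0(V)$$
of some type $(m,n)$, lying in $B^\pr(V)\otimes W(V)$ and killed by all the $\rho_j$.

\textit{Monomials.} Choose a basis of each of the finitely many non-zero components of $W(V)$ of a given type. Label these basis vectors by a finite ordered set, and transport them to other sets of variables by increasing renumbering. An element of $B(V)\otimes W(V)$ of type $(m,n)$ is then uniquely a sum
$$\sum_{E,\beta} h_{E,\beta}\otimes w_{E,\beta},$$
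where $w_{E,\beta}$ is the basis vector with label $\beta$ in $x$ and the $y_j$, $j\in E\subset\{1,\ldots,n\}$. Regard $z$ as a variable $y_0$. By Lemma~\ref{inj}, $h_{E,\beta}$ is determined by $\ev(h_{E,\beta}z)$.

A \textit{monomial} now consists of $E$, $\beta$ and a monomial of $\ev(h_{E,\beta}z)$. The latter is given by the letter of $z$, the exponent $e$ of $\eta$, and a letter at each place of $\{1,\ldots,n\}\setminus E$. Put a new underived letter $*$ at the places in $E$, so as to get a word of length $n$. Compare monomials successively by
\begin{enumerate}
\item[--] the size of $E$, then its indicator sequence (lexicographically), then $\beta$;
\item[--] the order of the letter of $z$, then its symbol, then $e$;
\item[--] the word, lexicographically.
\end{enumerate}
Call an element \textit{admissible} if each of its words has at most $10$ underived letters. The letter of $z$ is not part of the word.

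The element $\xi$ is admissible. Indeed, its words contain no $b^{(0)}$, by properness, and at most five letters $*$. Moreover $(\rho_j\otimes1)\xi=-(1\otimes\rho_j)\xi$, all these operators supercommute, and a product of six $\rho_j$ kills $W(V)$. Hence such a product kills every $h_{E,\beta}$, and each word has at most five letters $\vp^{(0)}$.

We may therefore choose admissible elements $\xi_1,\xi_2,\ldots$ of $K(V)\setminus K^0(V)$ of increasing degrees, each having the smallest possible leading monomial for its type.

\textit{Operations.} The following operations preserve $K(V)$ and admissibility.
\begin{enumerate}
\item Left multiplication by $L_c$, with $c$ as in Lemma~\ref{pairs} in two new variables. Up to sign, it inserts two derived letters in all monomials, and it preserves their order.
\item Left multiplication by $L_x^2$. By \eqref{square} it differentiates each $\ev(h_{E,\beta}z)$. Its effect on the leading monomial is to raise the order of the letter of $z$.
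\item Raising at a place $j$ outside the set $E$ of the leading monomial. If $j\notin E'$, apply $r_j$ to $h_{E',\beta}$. If $j\in E'$, note that $r_j(w_{E',\beta})\in\pf(V)$. By Proposition~\ref{proper}(i), write $r_j(w_{E',\beta})=\sum u_iw_i$ with $w_i\in W(V)$, and replace $h_{E',\beta}\otimes w_{E',\beta}$ by $\sum h_{E',\beta}u_i\otimes w_i$.
\end{enumerate}
We check the case $j\in E'$ of the third operation. Up to signs, $\ev(hu_iz)$ is obtained from $\ev(hz)$ by substituting the two components of $\ev(u_iz)$ for $b_0$ and $\vp_0$. So each new word agrees outside $E'$ with an old one. The places in $E'$ were all counted as underived, so admissibility is kept. Also $E'\neq E$, so that $E'$ is smaller than $E$ in our order, and the sets attached to the $w_i$ are contained in $E'$. These terms therefore do not affect the leading monomial, in which the operation simply raises the order at place $j$.

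After lifting to $U(V)\otimes W(V)$ and multiplying, the three operations become $u\mapsto L_cu$, $u\mapsto L_x^2u$ and $u\mapsto r_j(u)$. Each of them takes an identity to one of its consequences of larger degree. So they send $K(V)$ into $K^0(V)$.

\textit{Conclusion.} Pass to a subsequence on which the following data of the leading monomial of $\xi_s$ are constant: $\beta$, $e$, the symbol of the letter of $z$, the numbers of letters $*$, $b^{(0)}$ and $\vp^{(0)}$, and the parity of $n$. We may also assume that the order of the letter of $z$ is non-decreasing. By Lemma~\ref{higman}, the leading words of some $\xi_s$ and $\xi_t$, with $s<t$, are related by $\preceq$. The letters to be inserted are all derived, and their number is even. So the three operations turn $\xi_s$ into an admissible element $\zeta$ with the same leading monomial as $\xi_t$, and hence of the same type. At least one operation is used, because the degrees differ. Thus $\zeta\in K^0(V)$. Subtracting a multiple of $\zeta$ from $\xi_t$ contradicts the choice of $\xi_t$.
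\end{proof}

\begin{rem}\label{hook}
For even $n$, Lemma~\ref{pairs} shows that all the words $b_1^{(\tau(1))}\cdots b_n^{(\tau(n))}$, $\tau\in S_n$, are values of elements of $P(V)$ of one type. They span a regular representation of $S_n$. So every Young diagram is contained in a diagram occurring in $P$. In contrast, the diagrams for the Grassmann envelope of a finite dimensional superalgebra lie in a fixed hook. Hence no such envelope generates $\Vc$.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{main} does not give an explicit list of identities. It also does not treat the ordinary identities of the half-unital envelope $G(\Jc_{KN})$, where the substitution of $1$ is not available, nor the identities of the Lie superalgebra of Krichever-Novikov type.
\end{rem}

\end{document}
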